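\documentclass[reqno,10pt,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Short Proofs for Dirac Operators]{Short Proofs of $M$-Function
Asymptotics, Local Uniqueness, and Borg-Type Theorems for Dirac Operators}
\author{Claude}
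\date{Autonomous unpublished manuscript}
\subjclass{Primary 34A55, 34B20; Secondary 34E05, 34L40.}
\keywords{Dirac operators, Weyl-Titchmarsh matrices, local Borg-Marchenko
theorem, Borg theorems, high-energy expansions.}

\begin{abstract}
We give short proofs of the principal results of Clark and Gesztesy on
matrix-valued Dirac operators: the high-energy expansion of the
Weyl-Titchmarsh matrix, the local uniqueness theorem, and the Borg-type
theorem. All three rest on one Gronwall estimate for the Weyl solution. The
proof of local uniqueness uses neither asymptotic formulas for solutions nor
transformation operators. It requires only one ray and locally integrable
coefficients, whatever the size of the matrices.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

The high-energy behavior of the Weyl-Titchmarsh matrix $M_+(z,x_0)$ of the
Dirac-type expression
\begin{equation}\label{1.1}
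J\frac{d}{dx}-B(x),\quad
J=\begin{pmatrix}0&-I_m\\ I_m&0\end{pmatrix},\quad
B=B^*\in L^1_{\loc}(\bbR)^{2m\times 2m},
\end{equation}
on a half-line $[x_0,\infty)$ was studied for $m=1$ by Everitt, Hinton, and
Shaw \cite{EHS83} and by Harris \cite{Ha85}. For arbitrary $m\in\bbN$, Clark
and Gesztesy \cite{CG02} proved that
\begin{equation}\label{1.2}
M_+(z,x_0)=iI_m+\sum_{k=1}^N m_k(x_0)z^{-k}+o\big(|z|^{-N}\big)
\end{equation}
as $|z|\to\infty$ in sectors of the upper half-plane $\bbC_+$, with $N\geq0$
depending on the smoothness of $B$. They went on to prove two inverse
spectral theorems for coefficients in the normal form
\begin{equation}\label{1.3}
B=\begin{pmatrix}B_{1,1}&B_{1,2}\\ B_{1,2}&-B_{1,1}\end{pmatrix},\quad
B_{1,1}=B_{1,1}^*,\quad B_{1,2}=B_{1,2}^*.
\end{equation}
The purpose of this paper is to prove these two theorems, and \eqref{1.2}, by
much simpler means.

The first theorem, \cite[Theorem~1.1]{CG02}, concerns the self-adjoint
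operator $D$ defined by \eqref{1.1} in $L^2(\bbR)^{2m}$. The term
``reflectionless'' is explained in Definition~\ref{d6.1}.

\begin{theorem}\label{t1.1}
Let $B$ have the form \eqref{1.3} and let $\spec(D)=\bbR$. If $D$ is
reflectionless, or if $B$ is periodic and $D$ has uniform spectral
multiplicity $2m$, then $B=0$ a.e.\ on $\bbR$.
\end{theorem}

Its prototype is Borg's theorem for Hill's equation \cite{Bo46}; for Dirac
operators with $m=1$ see \cite{GJ84} and \cite{CRW17}. In \cite{CG02} it is
deduced from a trace formula, which depends on \eqref{1.2} with $N=1$ and is
stated under extra regularity conditions on $B$. We use no trace formula, and
of \eqref{1.2} only the leading term.

The second and deeper theorem is \cite[Theorem~1.2]{CG02}. We obtain it in
the following stronger form.

\begin{theorem}\label{t1.2}
Let $B_1,B_2\in L^1_{\loc}([x_0,\infty))^{2m\times 2m}$ have the form
\eqref{1.3}, let $M_{1,+}$ and $M_{2,+}$ be their Weyl-Titchmarsh matrices
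for one and the same self-adjoint boundary condition at $x_0$, and let $a>0$.
If $B_1=B_2$ a.e.\ on $(x_0,x_0+a)$, then
\begin{equation}\label{1.4}
\|M_{1,+}(z,x_0)-M_{2,+}(z,x_0)\|=O\big(e^{-2a\Im z}\big)
\quad\text{as } \Im z\to\infty.
\end{equation}
Conversely, suppose there is a ray $\rho=\{re^{i\theta}\mid r>0\}$,
$0<\theta<\pi$, such that for every $\varepsilon>0$,
\begin{equation}\label{1.5}
\|M_{1,+}(z,x_0)-M_{2,+}(z,x_0)\|=O\big(e^{-2(a-\varepsilon)\Im z}\big)
\quad\text{as } |z|\to\infty,\ z\in\rho.
\end{equation}
Then $B_1=B_2$ a.e.\ on $(x_0,x_0+a)$.
\end{theorem}

In \cite{CG02} the converse requires two rays and, for $m>1$, that $B_1$ and
$B_2$ be essentially bounded on $[x_0,x_0+a]$. The boundedness was conjectured
to be unnecessary in \cite[Remark~5.4]{CG02}.

Local uniqueness was discovered for Schr\"odinger operators by Simon
\cite{Si99} and reproved in \cite{GS00}. Bennewitz \cite{Be01}, building on
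Borg \cite{Bo52}, then reduced it to the theorems of Phragm\'en-Lindel\"of
and Liouville. We follow his strategy. The entire function to which we apply
it is, up to a factor $J$, the quotient of two fundamental matrices, familiar
from the method of spectral mappings \cite{FY01}.

The closest earlier proofs for Dirac operators are the adaptations of
\cite{Be01} in \cite{CG02} and, for $m=1$ and possibly singular endpoints, in
\cite{BEKT14}. Both derive asymptotic formulas for solutions in order to show
that an entire function vanishes, and then recover the coefficient by studying
zeros and poles. For $m>1$, \cite{CG02} finishes by invoking an inverse theorem
of Malamud \cite{Ma99}, which rests on transformation operators. A second
group of proofs passes through a solution of the inverse problem; see
\cite{Sa02}, \cite{FKRS12}, \cite{Sa15}, and \cite{GS20}. In particular,
\cite[Theorem~4.5]{FKRS12} treats locally bounded coefficients with one ray,
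using a horizontal line much as we use the real axis. Li and Wei \cite{LW24}
also treat local uniqueness for Dirac systems. We have not been able to consult
their paper, and claim no priority for the weakened hypotheses.

The simplification offered here comes from two observations. First, it is
enough to show that the quotient of the fundamental matrices is \emph{bounded}
in $z$. It is then independent of $z$, and since \eqref{1.3} means that
$BJ=-JB$, its differential equation yields $B_1=B_2$ in a few lines. Second,
boundedness calls only for upper bounds on solutions, and Gronwall's inequality
supplies these with the exact exponent. Solution asymptotics, the reduction to
compact support, the study of zeros, and the auxiliary inverse theorem all
disappear, and the size $m$ plays no role.

Section~\ref{s2} fixes the definitions and proves the bounds on solutions.
Section~\ref{s3} gives the leading term in \eqref{1.2}, and Section~\ref{s4}
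the higher-order terms. Section~\ref{s5}, which is independent of
Section~\ref{s4}, contains the proof of Theorem~\ref{t1.2}.
Theorem~\ref{t1.1} is proved in Section~\ref{s6}. Apart from classical function
theory, we quote only the standard facts that define the objects in these
theorems and, in the periodic case, basic Floquet theory. No result of
\cite{CG02} is used.

\section{Weyl-Titchmarsh Matrices and Bounds on Solutions}\label{s2}

We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the associated
matrix norm. The letter $C$ denotes constants that do not depend on $z$. Every
coefficient in this paper is subject to the following assumption; one given
only on $[x_0,\infty)$ is extended by zero.

\begin{hypothesis}\label{h2.1}
$B=(B_{j,k})_{j,k=1}^2$ has blocks $B_{j,k}\in L^1_{\loc}(\bbR)^{m\times m}$,
and $B=B^*$ a.e.
\end{hypothesis}

We consider locally absolutely continuous solutions of
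\begin{equation}\label{2.1}
Jy'=(z+B)y,\quad\text{that is,}\quad y'=-J(z+B)y.
\end{equation}
A self-adjoint boundary condition $\alpha y(x_0)=0$ is given by a matrix
$\alpha\in\bbC^{m\times 2m}$ with $\alpha\alpha^*=I_m$ and
$\alpha J\alpha^*=0$, for instance $\alpha_0=(I_m\ \ 0)$. The matrix
$R=(\alpha^*\ \ J\alpha^*)$ is then unitary and commutes with $J$. Let
\begin{equation*}
\Psi(z,x)=\big(\Theta(z,x)\ \ \Phi(z,x)\big),\quad \Psi(z,x_0)=R,
\end{equation*}
be the corresponding fundamental matrix of \eqref{2.1}, split into two
$2m\times m$ blocks. It is entire in $z$. The Weyl-Titchmarsh matrices are
defined by the following standard result.

\begin{theorem}[\cite{At64}, \cite{HS81}, \cite{LM03}]\label{t2.2}
For $z\in\bbC\setminus\bbR$ there are unique $m\times m$ matrices
$M_\pm(z)=M_\pm(z,x_0,\alpha)$ such that the columns of
\begin{equation}\label{2.2}
U_\pm(z,x)=\Theta(z,x)+\Phi(z,x)M_\pm(z)
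\end{equation}
form a basis of the solutions of \eqref{2.1} that are square integrable near
$\pm\infty$. They are holomorphic in $z$, satisfy
$M_\pm(\bar z)^*=M_\pm(z)$, and $\pm\Im M_\pm(z)>0$ for $z\in\bbC_+$.
\end{theorem}

We note three immediate consequences. If $B=0$ and $z\in\bbC_+$, then
$U_\pm=e^{\pm iz(x-x_0)}(\alpha^*\pm iJ\alpha^*)$, so $M_\pm(z)=\pm iI_m$.
Next, changing $x_0$ multiplies $U_+$ on the right by an invertible matrix.
Hence the upper and lower blocks $u_1$ and $u_2$ of $U_+$ satisfy
\begin{equation}\label{2.3}
\det u_1(z,x)\neq0,\quad u_2(z,x)=M_+(z,x,\alpha_0)u_1(z,x),\quad x\in\bbR.
\end{equation}
Finally, let $S=\operatorname{diag}(I_m,-I_m)$, so that $SJ=-JS$. The
\emph{reflection} $y(x)\mapsto Sy(2x_0-x)$ shows that $-M_-(z,x_0,\alpha)$ is
the matrix $M_+(z,x_0,\alpha S)$ of the coefficient $SB(2x_0-x)S$, which is in
normal form if $B$ is.

The next lemma underlies all that follows.

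\begin{lemma}\label{l2.3}
Let $x\geq x_0$ and $K(x)=\exp\int_{x_0}^x\|B(t)\|\,dt$. Then
\begin{align}
\|\Psi(z,x)^{\pm1}\|&\leq K(x)\,e^{|\Im z|(x-x_0)},
&&z\in\bbC,\label{2.4}\\
\|U_+(z,x)\|&\leq\sqrt2\,K(x)\big(1+\|M_+(z)\|\big)e^{-|\Im z|(x-x_0)},
&&z\in\bbC\setminus\bbR.\label{2.5}
\end{align}
\end{lemma}

\begin{proof}
For a vector solution $y$ of \eqref{2.1} put $f=|y|^2$, $g=iy^*Jy$, and
$\eta=\Im z$. Then $g$ is real, $|g|\leq f$, and
\begin{equation}\label{2.6}
f'=-2\eta g-2\Re(y^*JBy),\qquad g'=-2\eta f.
\end{equation}
Thus $|f'|\leq2(|\eta|+\|B\|)f$, which gives \eqref{2.4} since $R$ is unitary.

If $y$ is square integrable near $+\infty$, then $g$ and $g'$ are integrable
there, so $g(x)=2\eta\int_x^\infty f\,dt$. In particular, $g$ has the sign of
$\eta$, and \eqref{2.6} yields
\begin{equation*}
(f+|g|)'\leq2\big(\|B\|-|\eta|\big)(f+|g|).
\end{equation*}
Since $f\leq f+|g|\leq2f$, it follows that
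$f(x)\leq2K(x)^2e^{-2|\eta|(x-x_0)}f(x_0)$. Taking $y=U_+c$ with $c\in\bbC^m$
proves \eqref{2.5}.
\end{proof}

\section{The Leading Term of $M_\pm(z,x_0,\alpha)$}\label{s3}

When two coefficients $B_1$ and $B_2$ are compared, an index $j=1,2$ marks the
objects belonging to $B_j$; the point $x_0$ and the matrix $\alpha$ are common
to both. We insert \eqref{2.5} into Lagrange's identity, which was used to
compare two $m$-functions in \cite{GS00}.

\begin{lemma}\label{l3.1}
For $a>0$ and $z\in\bbC_+$, with $C=2K_1(x_0+a)K_2(x_0+a)$,
\begin{multline}\label{3.1}
\frac{\|M_{1,+}(z)-M_{2,+}(z)\|}{(1+\|M_{1,+}(z)\|)(1+\|M_{2,+}(z)\|)}\\
\leq C\bigg(e^{-2a\Im z}
+\int_0^a e^{-2t\Im z}\|(B_1-B_2)(x_0+t)\|\,dt\bigg).
\end{multline}
\end{lemma}

\begin{proof}
By \eqref{2.1} and \eqref{2.2}, the matrix
$W(x)=U_{2,+}(\bar z,x)^*JU_{1,+}(z,x)$ satisfies
\begin{equation*}
W(x_0)=M_{2,+}(z)-M_{1,+}(z),\qquad
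W'=U_{2,+}(\bar z,\cdot)^*(B_1-B_2)U_{1,+}(z,\cdot).
\end{equation*}
Write $W(x_0)=W(x_0+a)-\int_{x_0}^{x_0+a}W'\,dx$ and apply \eqref{2.5}.
\end{proof}

\begin{theorem}\label{t3.2}
$M_\pm(z,x_0,\alpha)\to\pm iI_m$ as $\Im z\to\infty$, uniformly in $\Re z$ and
$\alpha$, and locally uniformly in $x_0$.
\end{theorem}

\begin{proof}
With $B_1=B$, $B_2=0$, and $a=1$, \eqref{3.1} gives
\begin{equation*}
\frac{\|M_+(z)-iI_m\|}{2+\|M_+(z)-iI_m\|}
\leq4K(x_0+1)\bigg(e^{-2\Im z}+\int_0^1e^{-2t\Im z}\|B(x_0+t)\|\,dt\bigg).
\end{equation*}
The right-hand side tends to zero with the stated uniformity, as one sees by
splitting the integral at a small $t>0$. Reflection gives the result for $M_-$.
\end{proof}

\section{Higher Order Terms of $M_+(z,x_0,\alpha_0)$}\label{s4}

In this section $\alpha=\alpha_0$. Approximate solutions of Riccati equations
are a traditional tool for this problem (see \cite{At81}, \cite{Ha85}), and
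\eqref{2.5} lets us estimate the error directly. For an absolutely continuous
$m\times m$ matrix function $V$ set
\begin{equation*}
\calR(V)=V'+z(V^2+I_m)+VB_{2,2}V+B_{1,2}V+VB_{2,1}+B_{1,1}.
\end{equation*}

\begin{lemma}\label{l4.1}
If $u_1,u_2$ are the blocks of $U_+$, then $w=u_2-Vu_1$ satisfies
\begin{equation}\label{4.1}
w'=-(zV+B_{1,2}+VB_{2,2})w-\calR(V)u_1.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{2.1}, $u_1'=B_{2,1}u_1+(z+B_{2,2})u_2$ and
$u_2'=-(z+B_{1,1})u_1-B_{1,2}u_2$. Differentiate $w$ and substitute
$u_2=w+Vu_1$.
\end{proof}

A formal series $V=\sum_{k\geq0}m_kz^{-k}$ with $m_0=iI_m$ solves $\calR(V)=0$
precisely when
\begin{equation}\label{4.2}
\begin{split}
m_1&=\frac i2(B_{1,1}-B_{2,2})-\frac12(B_{1,2}+B_{2,1}),\\
m_{k+1}&=\frac i2\bigg(m_k'+\sum_{\ell=1}^k m_\ell m_{k+1-\ell}
+\sum_{\ell=0}^k m_\ell B_{2,2}m_{k-\ell}\\
&\hspace{3.5cm}+B_{1,2}m_k+m_kB_{2,1}\bigg),\quad k\geq1.
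\end{split}
\end{equation}

\begin{theorem}\label{t4.2}
Let $N\in\bbN$. Suppose that the entries of $B$ lie in
$W^{N-1,1}_{\loc}([x_0,\infty))$ and that $x_0$ is a right Lebesgue point of
$B^{(N-1)}$. Then \eqref{1.2} holds, with the coefficients \eqref{4.2},
uniformly in each sector $\varepsilon\leq\arg z\leq\pi-\varepsilon$,
$\varepsilon>0$. If $B^{(N-1)}$ is continuous, the expansion is also uniform as
the base point varies in compact subsets of $[x_0,\infty)$.
\end{theorem}

\begin{proof}
Let $x_0=0$, $0\leq x\leq1$, and let $|z|$ be large in the sector. By
induction, $m_k$ is a linear combination of the blocks of $B^{(k-1)}$ plus a
polynomial in the blocks of lower derivatives. Hence $m_0,\dots,m_{N-1}$ are
absolutely continuous, and $0$ is a right Lebesgue point of $m_N$. We freeze
the last coefficient and take
\begin{equation*}
V(x)=\sum_{k=0}^{N-1}m_k(x)z^{-k}+m_N(0)z^{-N}.
\end{equation*}
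By \eqref{4.2}, the powers of $z$ above $z^{1-N}$ cancel in $\calR(V)$, and the
coefficient of $z^{1-N}$ is $2i(m_N(0)-m_N(x))$. The lower powers receive no
contribution from $V'$. Therefore
\begin{equation*}
\|\calR(V)(x)\|\leq2|z|^{1-N}\|m_N(x)-m_N(0)\|+C|z|^{-N}(1+\|B(x)\|).
\end{equation*}
Put $v=e^{izx}(u_2-Vu_1)$, so that $v(0)=M_+(z)-V(0)$. Since $z(V-iI_m)$ is
bounded, \eqref{4.1}, \eqref{2.5}, and Theorem~\ref{t3.2} give
\begin{equation*}
\|v'\|\leq C(1+\|B\|)\|v\|+Ce^{-2x\Im z}\|\calR(V)\|,\qquad
\|v(1)\|\leq Ce^{-2\Im z}.
\end{equation*}
Gronwall's inequality, applied from $x=1$ to $x=0$, now yields
\begin{equation}\label{4.3}
\begin{split}
|z|^N\|M_+(z)-V(0)\|&\leq C|z|^Ne^{-2\Im z}
+C\int_0^1e^{-2x\Im z}(1+\|B(x)\|)\,dx\\
&\quad+C|z|\int_0^1e^{-2x\Im z}\|m_N(x)-m_N(0)\|\,dx.
\end{split}
\end{equation}
The first two terms tend to zero. Since
$\int_0^x\|m_N(t)-m_N(0)\|\,dt=o(x)$, integration by parts shows that the last
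integral is $o(1/\Im z)$. This proves \eqref{1.2}. If $B^{(N-1)}$ is
continuous, so is $m_N$, and all these estimates are locally uniform in the
base point.
\end{proof}

\begin{remark}
Theorem~\ref{t4.2} contains \cite[Theorems~4.7 and 4.8]{CG02}. Those theorems
assume in addition that the continuous functions
$x\mapsto-2iz\int_x^{y_0}e^{2iz(t-x)}B^{(N-1)}(t)\,dt$ converge to $B^{(N-1)}$
in $L^\infty([x_0,y_0])$, for one or for all $y_0>x_0$, respectively. This
forces $B^{(N-1)}$ to have a continuous representative on $[x_0,y_0]$.
\end{remark}

\section{Local Uniqueness}\label{s5}

We use the Phragm\'en-Lindel\"of theorem in the following form
\cite[Sect.~5.61]{Ti39}: an entire function of exponential type that is bounded
on the two sides of a sector of opening less than $\pi$ is bounded in that
sector.

\begin{proof}[Proof of Theorem~\ref{t1.2}]
Let $x_0=0$. By Theorem~\ref{t3.2}, the matrices $M_{j,+}(z)$ are bounded for
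large $|\Im z|$. Hence \eqref{1.4} follows at once from \eqref{3.1}.

Conversely, assume \eqref{1.5}, fix $x\in(0,a)$, and consider the entire
function
\begin{equation*}
F(z,x)=\Psi_1(z,x)J\Psi_2(\bar z,x)^*.
\end{equation*}
By \eqref{2.4}, $\|F(z,x)\|\leq Ce^{2x|\Im z|}$, so $F$ is of exponential type
and bounded on $\bbR$. For nonreal $z$, suppressing $x$, we obtain from
\eqref{2.2}
\begin{equation}\label{5.1}
\begin{split}
F(z)&=\Phi_1(z)\Theta_2(\bar z)^*-\Theta_1(z)\Phi_2(\bar z)^*\\
&=\Phi_1(z)U_{2,+}(\bar z)^*-U_{1,+}(z)\Phi_2(\bar z)^*\\
&\quad+\Phi_1(z)\big(M_{1,+}(z)-M_{2,+}(z)\big)\Phi_2(\bar z)^*.
\end{split}
\end{equation}
Let $|z|\to\infty$ along $\rho$ or its conjugate $\bar\rho$. The first two
terms of the last expression stay bounded, because the exponentials in
\eqref{2.4} and \eqref{2.5} cancel. The third stays bounded by \eqref{2.4},
by \eqref{1.5} with $\varepsilon=a-x$, and by
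$M_{j,+}(\bar z)=M_{j,+}(z)^*$. The real axis and the rays $\rho$, $\bar\rho$
cut the plane into four sectors of opening less than $\pi$. By the theorems of
Phragm\'en-Lindel\"of and Liouville, $F(z,x)=F(x)$ does not depend on $z$.

Now let $x$ vary. For each $z$, \eqref{2.1} gives
\begin{equation}\label{5.2}
F'=z(FJ-JF)+FB_2J-JB_1F\quad\text{a.e.\ on }(0,a).
\end{equation}
Comparing $z=0$ with $z=1$, we find
\begin{equation*}
FJ=JF,\qquad F'=FB_2J-JB_1F.
\end{equation*}
The left-hand side of the second equation commutes with $J$. Its right-hand
side anticommutes with $J$, since $B_jJ=-JB_j$ by \eqref{1.3}. So both sides
vanish. Thus $F(x)=F(0)=RJR^*=J$, and then $J(B_2-B_1)J=0$ a.e.\ on $(0,a)$.
\end{proof}

The version for the whole line follows. With $\Delta=(M_--M_+)^{-1}$ and
$\Sigma=(M_-+M_+)/2$, the $2m\times2m$ Weyl-Titchmarsh matrix of $D$ is
\begin{equation}\label{5.3}
\calM(z,x_0,\alpha)=\begin{pmatrix}\Delta&\Delta\Sigma\\
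\Sigma\Delta&M_+\Delta M_-\end{pmatrix}.
\end{equation}
Its first block row determines $M_+$ and $M_-$ through
\begin{equation}\label{5.4}
M_\pm=\calM_{1,1}^{-1}\big(\calM_{1,2}\mp\tfrac12I_m\big).
\end{equation}

\begin{corollary}\label{c5.1}
Let $B_1$ and $B_2$ have the form \eqref{1.3} on $\bbR$. Then
Theorem~\ref{t1.2} remains true with $\calM_j$ in place of $M_{j,+}$ and
$(x_0-a,x_0+a)$ in place of $(x_0,x_0+a)$.
\end{corollary}

\begin{proof}
The maps \eqref{5.3} and \eqref{5.4} are Lipschitz near
$(M_+,M_-)=(iI_m,-iI_m)$ and $\calM=(i/2)I_{2m}$, respectively. By
Theorem~\ref{t3.2}, $\|\calM_1-\calM_2\|$ is therefore comparable to
$\|M_{1,+}-M_{2,+}\|+\|M_{1,-}-M_{2,-}\|$ for large $\Im z$. Apply
Theorem~\ref{t1.2} to the $B_j$ and to their reflections.
\end{proof}

\section{Borg-Type Theorems}\label{s6}

Again let $\alpha=\alpha_0$. The Herglotz matrix $\calM(\cdot,x)$ has the
exponential representation (see \cite{Ca76}, \cite{GT00})
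\begin{equation}\label{6.1}
\calM(z,x)=\exp\bigg(A(x)+\int_\bbR\Upsilon(\lambda,x)
\Big(\frac1{\lambda-z}-\frac{\lambda}{1+\lambda^2}\Big)d\lambda\bigg),
\quad z\in\bbC_+,
\end{equation}
where $A(x)=A(x)^*$ and
$\Upsilon(\lambda,x)=\pi^{-1}\Im\ln\calM(\lambda+i0,x)$ lies between $0$ and
$I_{2m}$ for a.e.\ $\lambda$.

\begin{definition}[\cite{CG02}]\label{d6.1}
$D$ is \emph{reflectionless} if, for every $x\in\bbR$, the equality
$\Upsilon(\lambda,x)=\frac12I_{2m}$ holds at almost every point $\lambda$ of
the essential spectrum of $D$.
\end{definition}

\begin{theorem}\label{t6.2}
Suppose that for every $x$ the function $\Upsilon(\cdot,x)$ is a.e.\ constant,
as is the case when $D$ is reflectionless and $\spec(D)=\bbR$. Then
\begin{equation}\label{6.2}
B_{1,1}=B_{2,2},\quad B_{1,2}=-B_{2,1}\quad\text{a.e.\ on }\bbR.
\end{equation}
\end{theorem}

\begin{proof}
The scalar kernel in \eqref{6.1} has integral $i\pi$ for every $z\in\bbC_+$.
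Hence $\calM(z,x)$ is independent of $z$, and by \eqref{5.4} so is $M_+(z,x)$.
Theorem~\ref{t3.2} gives $M_+(z,x)=iI_m$, that is, $u_2=iu_1$ by \eqref{2.3}.
Since $u_1$ is invertible, \eqref{4.1} with $V=iI_m$ shows that
\begin{equation}\label{6.3}
0=\calR(iI_m)=(B_{1,1}-B_{2,2})+i(B_{1,2}+B_{2,1})\quad\text{a.e.}
\end{equation}
Both matrices in parentheses are self-adjoint, so both vanish.
\end{proof}

Now let $B$ have period $\omega>0$, let $x_0=0$, and let
$T(z)=\Psi(z,\omega)$ be the monodromy matrix. We recall from Floquet theory
that $D$ is purely absolutely continuous and that its multiplicity at a.e.\
$\lambda$ equals
\begin{equation}\label{6.4}
\sum_{|\tau|=1}\dim\ker(T(\lambda)-\tau).
\end{equation}
Indeed, $D$ is the direct integral over $0\leq\theta<2\pi$ of the operators on
$[0,\omega]$ with $y(\omega)=e^{i\theta}y(0)$ (cf.\
\cite[Sect.~XIII.16]{RS78}, \cite[Ch.~12]{We87}). Their eigenvalues
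$\lambda_n(\theta)$ are analytic and nonconstant, and \eqref{6.4} counts the
pairs $(n,\theta)$ with $\lambda_n(\theta)=\lambda$.

The identity \eqref{6.5} below is a periodic Dirac version of a computation in
Kotani theory \cite{KS88}.

\begin{theorem}\label{t6.3}
If $B$ is periodic, $\spec(D)=\bbR$, and $D$ has uniform spectral multiplicity
$2m$, then \eqref{6.2} holds.
\end{theorem}

\begin{proof}
By \eqref{6.4}, all eigenvalues of $T(\lambda)$ have modulus one for a dense
set of real $\lambda$, and so by continuity for all real $\lambda$. Let
$z\in\bbC_+$. By periodicity, $U_+(z,x+\omega)=U_+(z,x)r(z)$, where
$r(z)=u_1(z,\omega)$ is holomorphic and invertible. Setting $x=0$ shows that
every eigenvalue of $r(z)$ is one of $T(z)$. The harmonic function
\begin{equation*}
h(z)=-\ln|\det r(z)|-m\omega\Im z
\end{equation*}
therefore tends to zero at every real point. It is bounded above, by the
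estimate \eqref{2.4} for $T(z)^{-1}$.

Put $G=iU_+^*JU_+$ and $w=u_2-iu_1$, so that $U_+^*U_+=G+w^*w$. As in the proof
of Lemma~\ref{l2.3}, $G(x)=2\Im z\int_x^\infty U_+^*U_+\,dt>0$. Hence
\begin{equation*}
(\ln\det G)'=\tr(G^{-1}G')=-2\Im z\,\big(m+\tr(wG^{-1}w^*)\big).
\end{equation*}
Integrating over a period and using $G(\omega)=r^*G(0)r$, we obtain
\begin{equation}\label{6.5}
h(z)=\Im z\int_0^\omega\tr(wG^{-1}w^*)\,dx\geq0.
\end{equation}
Thus $h$ is a bounded harmonic function with zero boundary values, and so
$h=0$. By \eqref{6.5}, $u_2=iu_1$ on $[0,\omega]$, and hence on $\bbR$. This
gives \eqref{6.3} and \eqref{6.2} as before.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1.1}]
Theorem~\ref{t6.2} or Theorem~\ref{t6.3} gives \eqref{6.2}. In the normal form
\eqref{1.3} one also has $B_{2,2}=-B_{1,1}$ and $B_{2,1}=B_{1,2}$. Hence $B=0$
a.e.
\end{proof}

\end{document}
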